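# The mixed Christoffel–Minkowski problem without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brauner, Hofstätter and Ortega-Moreno characterized the mixed area measures $S(K[i],C_1,\dots,C_{n-1-i};\cdot)$ when all bodies are bodies of revolution about a common axis. We give necessary and sufficient conditions, and a reconstruction formula, for arbitrary reference bodies and arbitrary measures. The proof uses an extension of Bonnesen's linear Brunn–Minkowski inequality to mixed volumes. We give two applications. The closed-form classification for bodies of revolution extends to bodies with homothetic sections of any shape, with no restriction on the unknown body. The Guan–Ma existence theorem extends to the mixed problem in every degree.

## 1. Introduction

Let $n\ge3$, $1\le i\le n-2$ and $k=n-1-i$. A convex body is a nonempty compact convex set, and $B$ is the unit ball of $\mathbb R^n$. Measures are finite, nonnegative and Borel. Fix convex bodies $\mathcal C=(C_1,\dots,C_k)$ and write
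$$S(K)=S(K[i],\mathcal C;\cdot).$$
A measure $\mu$ on $\mathbb S^{n-1}$ is *solvable* if $\mu=S(K)$ for some convex body $K$. The mixed Christoffel–Minkowski problem asks which measures are solvable. The classical problem is the case $C_j=B$. A solvable measure is centred, that is, $\int u\,d\mu=0$.

### Previous results

Necessary and sufficient conditions were known in the following cases.

* For $i=1$ and $C_j=B$ they are due to Berg [2] and Firey [7].
* For coaxial bodies of revolution $K,C_1,\dots,C_k$ they are due to Brauner, Hofstätter and Ortega-Moreno [3, Theorems A and 6.11], extending Firey [8]. Mussnig and Ulivelli [17] gave an independent explicit solution, in terms of the monotonicity of integrals over caps.
* For $i=1$, parallel $(n-1)$-discs $C_j$, and measures with no mass at the poles, they are in [4].

Guan and Ma [11] (see also [20]) proved a sufficient condition for $C_j=B$: a smooth positive centred density $f$ is solvable if $f^{-1/i}$ is a support function. Colesanti, Focardi, Guan and Salani [5] found sufficient conditions for smooth $\mathcal C$ in the linear case $i=1$.

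The survey [12, §5.3] lists the classical problem for $1<i<n-1$ as unsolved. It asks whether a variational method can work, the obstacle being that only one-sided variations are available.

### The general criterion

Put
$$v(L)=V(L[i+1],\mathcal C),\qquad w(L)=V(B,L[i],\mathcal C),\qquad \mu[L]=\frac1n\int h_L\,d\mu .$$
Thus $S(K)[L]=V(L,K[i],\mathcal C)$. We assume $v(B)>0$, since otherwise $S(K)=0$ for all $K$. Write $\nu\preceq\mu$ if $\nu[L]\le\mu[L]$ for every convex body $L$.

Let $\mu$ be centred and *spanning*, meaning that its support spans $\mathbb R^n$. Proposition 7 deals with all other centred measures. For $v(L)>0$ define the dilation invariant quantities
$$\lambda_\mu(L)=\Big(\frac{\mu[L]^{i+1}}{v(L)}\Big)^{1/i},\qquad t_\mu(L)=\Big(\frac{\mu[B]\,v(L)}{\mu[L]\,w(L)}\Big)^{1/i}.$$
Set
$$\lambda(\mu)=\inf_L\lambda_\mu(L),\qquad \kappa=\frac{\mu(\mathbb S^{n-1})}{\min_{|z|=1}\int\langle z,u\rangle_+\,d\mu}\ge1 .$$

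For $N\ge2$, consider the span of the spherical harmonics of degrees $0,2,3,\dots,N$. Let $d_N$ be its dimension, $dh$ its Lebesgue measure, and $\mathcal K_N$ the closed convex cone of support functions in it. Identifying bodies with their support functions, define a convex body $L_N$ by
$$h_{L_N}=\int_{\mathcal K_N}h\;v(h)^{Nd_N}\,e^{-\mu[h]}\,dh. \tag{1}$$
This Laplace transform depends only on the moments of $\mu$ of order at most $N$. Lemma 6 shows that it converges and that $v(L_N)>0$.

**Theorem 1.** *For arbitrary $\mathcal C$ and every centred spanning measure $\mu$, the following are equivalent.*

(a) *$\mu$ is solvable.*

(b) *Every convex body $L$ with $w(L)=\mu[B]$ satisfies*
$$(i+1)\,\mu[L]\ \ge\ v(L)+i\,\lambda(\mu).$$

(c) *$\big(t_\mu(L_N)-1\big)^2\le7\kappa\sqrt{n/N}$ for every $N\ge2$.*

(d) *$t_\mu(L_N)\to1$.*

(e) *The only measure $\nu\preceq\mu$ with $\lambda(\nu)=\lambda(\mu)$ is $\mu$.*

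*The bodies $K_N=(\mu[L_N]/v(L_N))^{1/i}L_N$ are uniformly bounded. If the conditions hold, every limit point of $(K_N)$ is a solution.*

Theorem 1 removes all symmetry assumptions from the problem solved in [3], and it includes the classical intermediate problem. Conditions (c) and (d) involve neither an unknown body nor an optimization.

Once the mass and the number $\lambda(\mu)$ are fixed, (b) is a family of linear inequalities in $\mu$. Some nonlinearity is unavoidable, because a sum of intermediate area measures need not be an area measure of the same order [10].

These conditions involve an infimum or an infinite sequence, so they are harder to evaluate than those for bodies of revolution. We do not claim a finite closed-form test for general data. The next two theorems give conditions that can be checked directly.

### A closed-form classification

Let $M\subset\mathbb R^{n-1}$ be any convex body with $0$ in its interior, with volume $|M|$ and surface area measure $S_M$. A *profile* is a convex body $\Pi$ in the $(r,z)$-plane that is symmetric about the $z$-axis and not contained in it. It defines the *$M$-body*
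$$K=\{(ry,z):(r,z)\in\Pi,\ r\ge0,\ y\in M\},\qquad h_K(x,t)=h_\Pi(h_M(x),t).$$

Traverse the half $r\ge0$ of $\partial\Pi$ from top to bottom, or out and back if $\Pi$ is a horizontal segment. Write the outer normal as $(\sin\theta,\cos\theta)$, and let $s_K$ be the image of arc length on $[0,\pi]$. The section radius and the length of the vertical edge are
$$r_K(\theta)=\int_{[0,\theta]}\cos\vartheta\,s_K(d\vartheta),\qquad \ell_K=s_K(\{\pi/2\}).$$

Extend functions on the sphere $1$-homogeneously, and define measures $\rho_\theta$ by
$$\int\varphi\,d\rho_\theta=\frac1{(n-1)|M|}\int_{\mathbb S^{n-2}}\varphi\big(\xi\sin\theta,\,h_M(\xi)\cos\theta\big)\,S_M(d\xi).$$
Call $\mu$ *$M$-zonal* if $\mu=\int\rho_\theta\,\bar\mu(d\theta)$ for a measure $\bar\mu$ on $[0,\pi]$. When $M$ is the unit disc, these notions are those of a body of revolution and a zonal measure.

**Theorem 2.** *Let $C_1,\dots,C_k$ be $M$-bodies. Let $\mu$ be centred, $M$-zonal and not concentrated on $e_n^\perp$. Put*
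$$F(\theta)=\int_{[0,\theta]}\cos\vartheta\,\bar\mu(d\vartheta),\qquad R=\prod_jr_{C_j},\qquad I=\{R>0\}.$$
*Then $\mu=S(K)$ for some convex body $K$, of any shape, if and only if*

1. *$F=0$ outside $I$;*
2. *$F/R$ is nondecreasing on $I\cap[0,\frac\pi2]$ and nonincreasing on $I\cap[\frac\pi2,\pi]$;*
3. *$\bar\mu(\{\frac\pi2\})\ge F(\frac\pi2)\sum_j\ell_{C_j}/r_{C_j}(\frac\pi2)$.*

*In that case there is a solution that is an $M$-body, with $r_K=(F/(|M|R))^{1/i}$ on $I$.*

The classification in [3] is the case where $M$ is a disc and $K$ is required to be a body of revolution. The form of condition 2 follows [17]. For general $M$ the data need have no symmetry.

### A mixed Guan–Ma theorem

Suppose that the $C_j$ have $C^4$ support functions and positive radii of curvature. For a subspace $E$ of dimension $k+1$, let $q_E$ be the density on $\mathbb S^{n-1}\cap E$ of the mixed area measure of the projections $C_1|E,\dots,C_k|E$.

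**Theorem 3.** *Let $f\in C^2(\mathbb S^{n-1})$ be positive with $\int uf\,du=0$, and put $a_E=(q_E/f)^{1/i}$. Suppose that on each great circle there is a continuous function $\beta$ such that, for all $E$ containing the circle,*
$$\frac{a_E''+a_E}{a_E}\ \ge\ \frac1{i+1}\Big(\frac{a_E'}{a_E}-\beta\Big)^2, \tag{2}$$
*with derivatives taken in arc length. Then $f\,du$ is solvable.*

For $C_j=B$ we have $q_E=1$, and $\beta=a_E'/a_E$ gives exactly the Guan–Ma condition. If that condition is strict, (2) persists for all $\mathcal C$ that are $C^4$-close to balls.

For $i=n-2$ only one $E$ contains a given circle, and the condition is simply $a_E''+a_E\ge0$. For $n=3$ this inequality appears in [5], where existence requires the additional assumption that $1/f$ is a support function. Unlike [5, 11], Theorem 3 does not assert smoothness of the solution.

### A mixed Bonnesen inequality

The necessity of (b) rests on the following inequality.

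**Theorem 4.** *If $A,K,L$ are convex bodies with $V(A,K[i],\mathcal C)=V(A,L[i],\mathcal C)>0$, then*
$$v((1-s)K+sL)\ge(1-s)v(K)+s\,v(L)\qquad(0\le s\le1).$$

We use standard properties of mixed volumes from [19]. In particular, the Alexandrov–Fenchel inequality implies that $v^{1/(i+1)}$ is concave under Minkowski combinations and that
$$V(L,K[i],\mathcal C)^{i+1}\ge v(K)^i\,v(L). \tag{3}$$

## 2. Proof of Theorem 4

We transfer Bonnesen's inequality by means of Okounkov bodies. Jiang and Li [13] used such a transfer for the reverse Khovanskii–Teissier inequality.

Bonnesen's inequality [19, §7.7] has the following homogeneous form. If convex bodies $P,Q\subset\mathbb R^{i+1}$ have projections onto some hyperplane of $i$-volumes $a^i,b^i>0$, then
$$\operatorname{vol}(P+Q)\ge(a+b)^i\big(a^{-i}\operatorname{vol}P+b^{-i}\operatorname{vol}Q\big). \tag{4}$$
We prove that whenever $a^i=V(A,K[i],\mathcal C)$ and $b^i=V(A,L[i],\mathcal C)$ are positive,
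$$v(K+L)\ge(a+b)^i\big(a^{-i}v(K)+b^{-i}v(L)\big). \tag{5}$$
Applying (5) to $(1-s)K$ and $sL$ gives the theorem.

By continuity we may assume that $A,K,L,C_1,\dots,C_k$ are full-dimensional rational polytopes. Their normal fans have a common smooth projective refinement. Add to each body a small rational multiple of a lattice polytope with this fan, and clear denominators. We may therefore assume that all are lattice polytopes with the same smooth fan.

Each such polytope $P$ defines a very ample divisor $D_P$ on the associated smooth complex toric variety. Moreover [6],
$$D_{P+Q}=D_P+D_Q,\qquad D_{P_1}\cdots D_{P_n}=n!\,V(P_1,\dots,P_n).$$

Let $X$ be the intersection of general members of $|D_{C_1}|,\dots,|D_{C_k}|$, and let $Y\subset X$ be cut out by a general member of $|D_A|$. By Bertini's theorem, $X$ and $Y$ are smooth and irreducible, of dimensions $i+1$ and $i$. Complete $X\supset Y$ to a flag of smooth irreducible subvarieties ending in a point $o$.

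The flag defines a valuation on nonzero sections of line bundles. If $s_Y$ is the section defining $Y$ and $s$ vanishes to order $c$ along $Y$, then
$$\operatorname{val}_X(s)=\big(c,\ \operatorname{val}_Y((s/s_Y^c)|_Y)\big)\in\mathbb Z\times\mathbb Z^i .$$
For ample $D$, the Okounkov body $\Delta_X(D)$ is the closed convex hull of the points $\operatorname{val}_X(s)/m$ with $m\ge1$ and $0\ne s\in H^0(X,mD)$. It is compact, and by [15, Theorem A],
$$\operatorname{vol}_{i+1}\Delta_X(D)=\frac{D^{i+1}\cdot X}{(i+1)!},\qquad \operatorname{vol}_i\Delta_Y(D)=\frac{D^i\cdot Y}{i!}.$$
Multiplying sections gives $\Delta_X(D)+\Delta_X(D')\subset\Delta_X(D+D')$.

We claim that the projection of $\Delta_X(D)$ onto the last $i$ coordinates is $\Delta_Y(D)$. Choose a section $\tau$ of $\mathcal O_X(Y)$ with $\tau(o)\ne0$. For $s\in H^0(X,mD)$ as above, $(s\tau^c/s_Y^c)|_Y$ is a section of $mD|_Y$ whose valuation consists of the last $i$ coordinates of $\operatorname{val}_X(s)$. This gives one inclusion. Conversely, a high power of any section of $mD|_Y$ extends to $X$, by Serre vanishing. This gives the other.

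Thus $\Delta_X(D_K)$ has volume $n!\,v(K)/(i+1)!$, and its projection has volume $n!\,a^i/i!$. The corresponding formulas hold for $L$ and $K+L$. Apply (4) to $\Delta_X(D_K)$ and $\Delta_X(D_L)$, whose sum lies in $\Delta_X(D_{K+L})$. The constants cancel, and (5) follows. ∎

Taking $A=B$ in Theorem 4 and differentiating at $s=0$ gives
$$w(K)=w(L)>0\quad\Longrightarrow\quad(i+1)V(L,K[i],\mathcal C)\ge v(L)+i\,v(K). \tag{6}$$

## 3. Proof of Theorem 1

Let $\mu$ be centred and spanning, and write $\lambda=\lambda(\mu)$. The functional $\mu[\cdot]$ is translation invariant and monotone. Since $L$ contains a segment of length $\operatorname{diam}L$,
$$\operatorname{diam}L\le\kappa\,\mu[L]/\mu[B]. \tag{7}$$

Call $K$ *extremal* if $\mu[K]=v(K)=\lambda$. The next lemma is an analogue of the Zariski decomposition of curve classes due to Lehmann and Xiao [16].

**Lemma 5.** *We have $\lambda>0$, and extremal bodies exist. They all have the same measure $\mu^\circ=S(K)$, which is the least element under $\preceq$ of*
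$$\mathcal N=\{\nu\preceq\mu:\lambda(\nu)=\lambda\}.$$
*The following are equivalent: $\mu$ is solvable; $\mu^\circ=\mu$; $\mu^\circ[B]=\mu[B]$. When they hold, the solutions are exactly the extremal bodies.*

*Proof.* By (7) and Blaschke's selection theorem, $v$ attains a positive maximum on $\{L:0\in L,\ \mu[L]=1\}$. Hence $\lambda>0$, and a suitable dilate of a maximizer is extremal.

By (3), with equality at $L=K$, every $K$ with $v(K)>0$ satisfies
$$\lambda(S(K))=v(K). \tag{8}$$

Let $K$ be extremal and $\nu\in\mathcal N$. For every $L$ and $s>0$,
$$\lambda+s\,\nu[L]\ \ge\ \nu[K+sL]\ \ge\ \big(\lambda^i\,v(K+sL)\big)^{1/(i+1)}=\lambda+s\,V(L,K[i],\mathcal C)+O(s^2).$$
So $S(K)\preceq\nu$. In particular $S(K)\preceq\mu$, and $S(K)\in\mathcal N$ by (8).

The relation $\preceq$ is antisymmetric, because differences of support functions are dense in $C(\mathbb S^{n-1})$. Hence the least element $\mu^\circ=S(K)$ does not depend on $K$.

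If $\mu=S(K')$, then $K'$ is not a point, so $v(K')=\mu[K']>0$. By (8), $K'$ is extremal, and so $\mu=\mu^\circ$. Conversely, if $\mu=\mu^\circ$, every extremal body is a solution.

Finally suppose $\mu^\circ[B]=\mu[B]$. For $\varphi\in C^2(\mathbb S^{n-1})$, both $c+\varphi$ and $c-\varphi$ are support functions when $c$ is large. Then $\mu^\circ\preceq\mu$ gives $\int\varphi\,d\mu^\circ=\int\varphi\,d\mu$. Hence $\mu^\circ=\mu$. ∎

**Lemma 6.** *The integral (1) converges, $v(L_N)>0$, and*
$$\lambda\le\lambda_\mu(L_N)\le\lambda\exp\big(7\kappa\sqrt{n/N}\big).$$

*Proof.* Let $K\ni0$ be extremal. For each $u$, average $h_K(y)$ against the probability density proportional to $(1+\langle u,y\rangle)^N$ on the sphere. The result is a polynomial in $u$ of degree at most $N$. It is the support function of a body $K'$, because convolution with a nonnegative zonal kernel preserves support functions [14].

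Under this density, $|u-y|^2/4$ has the beta distribution with parameters $\frac{n-1}2$ and $N+\frac{n-1}2$. So the mean of $|u-y|^2$ is $\frac{2(n-1)}{N+n-1}\le\frac{2n}N$. Since $h_K$ is Lipschitz with constant $\operatorname{diam}K$,
$$\|h_{K'}-h_K\|_\infty\le\varepsilon:=\sqrt{2n/N}\,\operatorname{diam}K .$$
The body $L=K'+\varepsilon B$ has a translate in $\mathcal K_N$ and satisfies $K\subset L\subset K+2\varepsilon B$. Thus $v(L)\ge\lambda$, and (7) gives $\mu[L]\le\lambda(1+2\kappa\sqrt{2n/N})$. Therefore
$$\lambda_\mu(L)\le\lambda\exp\big(4\sqrt2\,\kappa\sqrt{n/N}\big). \tag{9}$$

Put $s=Nd_N$, and let $p(h)=v(h)^se^{-\mu[h]}$ on $\mathcal K_N$ and $p=0$ elsewhere. This function is log-concave, and it is positive near the constant function $1$. Bodies in $\mathcal K_N$ have Steiner point $0$ and so contain $0$. By (7), $p$ decays exponentially. Hence (1) converges, and $h_{L_N}$ is a positive multiple of the barycentre $b\in\mathcal K_N$ of $p$.

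Fradelizi's inequality [9] states that a log-concave density on $\mathbb R^d$ with barycentre $b$ satisfies $\sup p\le e^dp(b)$. In particular $p(b)>0$, so $v(L_N)>0$. When $v(h)>0$,
$$\max_{c>0}p(ch)=\gamma\,\lambda_\mu(h)^{-is},$$
with $\gamma$ independent of $h$. It follows that $\lambda_\mu(L)^{-is}\le e^{d_N}\lambda_\mu(L_N)^{-is}$, that is,
$$\lambda_\mu(L_N)\le e^{1/(iN)}\lambda_\mu(L).$$
Combine this with (9), using $1/N\le\kappa\sqrt{n/N}$ and $1+4\sqrt2<7$. ∎

*Proof of Theorem 1.* We have $\mu[K_N]=v(K_N)=\lambda_\mu(L_N)\to\lambda$ and $0\in K_N$. By (7) the $K_N$ are uniformly bounded, and every limit point is extremal. Lemma 5 now gives both the reconstruction statement and (a)⇔(e).

(a)⇒(b). If $\mu=S(K)$, then $w(K)=\mu[B]$ and $v(K)=\lambda$. So (b) is (6).

(b)⇒(c). Put $t=t_\mu(L_N)=t_\mu(K_N)$ and $\lambda_N=\lambda_\mu(L_N)$. Then $w(tK_N)=\mu[B]$, and (b) applied to $tK_N$ gives
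$$\big((i+1)t-t^{i+1}\big)\lambda_N\ge i\lambda .$$
On the other hand,
$$t^{i+1}-(i+1)t+i=(t-1)^2\sum_{j=0}^{i-1}(i-j)t^j\ge i(t-1)^2 .$$
Hence $(t-1)^2\le1-\lambda/\lambda_N\le\log(\lambda_N/\lambda)$, and Lemma 6 gives (c).

(c)⇒(d) is clear.

(d)⇒(a). A limit point $K$ of $(K_N)$ is extremal and has $t_\mu(K)=1$. Thus $\mu^\circ[B]=w(K)=\mu[B]$, and Lemma 5 applies. ∎

## 4. Measures that do not span

The zero measure is solvable. Let $\mu\ne0$ be centred, let $E$ be the span of its support, and suppose $q=\dim E^\perp\ge1$. Let $\mathcal C'$ consist of the $C_j$ that lie in translates of $E^\perp$, and let $\mathcal C''$ consist of the others. Write $S^E$ for mixed area measures in $E$. If $\dim E=1$, this means counting measure on the two unit vectors.

**Proposition 7.** *The measure $\mu$ is solvable if and only if one of the following holds.*

(α) *$|\mathcal C'|=q$, and $\mu$ is solvable in $E$ in degree $i$ with reference bodies $\mathcal C''|E$.*

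(β) *$|\mathcal C'|=q-i$, and $\mu$ is a positive multiple of $S^E(\mathcal C''|E)$.*

The problem in (α) is covered by Theorem 1, or by Minkowski's theorem if $\mathcal C''$ is empty.

*Proof.* We use two facts [19, Theorems 5.1.8 and 5.3.1]. First, a mixed volume is positive exactly when, for each $m$, any $m$ of its entries have a sum of dimension at least $m$. Second, if $K_1,\dots,K_q\subset E^\perp$, then
$$S(K_1,\dots,K_{n-1};\cdot)=c_{n,q}\,V_{E^\perp}(K_1,\dots,K_q)\,S^E(K_{q+1}|E,\dots,K_{n-1}|E),\qquad c_{n,q}>0. \tag{10}$$

For sufficiency, use (10) with $K$ a dilate of a solution in $E$ in case (α), and with $K$ a ball in $E^\perp$ in case (β). The factor $V_{E^\perp}$ is positive because $v(B)>0$.

For necessity, let $\mu=S(K)$ and write $(K_1,\dots,K_{n-1})=(K[i],\mathcal C)$. Put $W_J=\sum_{j\in J}\operatorname{span}(K_j-K_j)$. Since $\mu\ne0$, we have $\dim W_J\ge|J|$ for all $J$. Call $J$ tight if equality holds. The inequality
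$$\dim W_{J\cup J'}+\dim W_{J\cap J'}\le\dim W_J+\dim W_{J'}$$
shows that unions of tight sets are tight. So there is a largest tight set $J_0$.

A vector $y$ lies in $E^\perp$ exactly when $V([0,y],K_1,\dots,K_{n-1})=0$. By the positivity criterion, this happens exactly when $y\in W_{J_0}$. Thus $W_{J_0}=E^\perp$ and $|J_0|=q$. No further entry lies in a translate of $E^\perp$, since $\dim W_J\ge|J|$.

So exactly $q$ entries lie in translates of $E^\perp$. They include either none or all of the copies of $K$, and (10) gives (α) or (β) respectively. ∎

## 5. Proof of Theorem 2

**Step 1: the measures of $M$-bodies.** Parametrize the boundary of an $M$-body $K$ by $(ry,z)$, with $(r,z)$ on the half profile and $y\in\partial M$. Let $\xi$ be the normal of $M$ at $y$. The unit normal of $K$ times the area element is
$$\big(\xi\sin\theta,\ h_M(\xi)\cos\theta\big)\,r^{n-2}\,ds\,d\mathcal H^{n-2}(y).$$
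So the surface area measure $\sigma$ of $K$ is $M$-zonal, and $\bar\sigma$ is the image of $(n-1)|M|r^{n-2}ds$. Since $dr=\cos\theta\,ds$,
$$\int_{[0,\theta]}\cos\vartheta\,d\bar\sigma=|M|\,r_K(\theta)^{n-1},\qquad \bar\sigma(\{\tfrac\pi2\})=(n-1)|M|\,r_K(\tfrac\pi2)^{n-2}\ell_K .$$

Minkowski addition of $M$-bodies adds their profiles, and hence adds $r_K$ and $\ell_K$. Distinct $\rho_\theta$ are carried by the disjoint sets on which $(h_M(x),t)$ is a positive multiple of $(\sin\theta,\cos\theta)$. Thus a signed mixture of the $\rho_\theta$ determines its mixing measure, and is nonnegative only if that measure is.

Polarization now shows that $\sigma=S(K)$ is $M$-zonal for every $M$-body $K$, with
$$F_\sigma=|M|\,r_K^i\,R,\qquad \bar\sigma(\{\tfrac\pi2\})=F_\sigma(\tfrac\pi2)\Big(\frac{i\,\ell_K}{r_K(\frac\pi2)}+\sum_j\frac{\ell_{C_j}}{r_{C_j}(\frac\pi2)}\Big). \tag{11}$$
Here $F_\sigma(\theta)=\int_{[0,\theta]}\cos\vartheta\,d\bar\sigma$. The two quantities in (11) determine $\bar\sigma$. Since $r_K$ increases up to $\pi/2$ and then decreases, conditions 1–3 are necessary for a solution that is an $M$-body.

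**Step 2: sufficiency.** The functions $F$ and $R$ are right-continuous, and they are continuous and positive at $\pi/2$. Centredness gives $F(\pi)=0$, and hence $F\ge0$.

Put $r=(F/(|M|R))^{1/i}$ on $I$ and $r=0$ elsewhere. Pass to the right-continuous version, which changes no value on $I$, and set $r(0-)=0$. By conditions 1 and 2, we have $F=|M|r^iR$, and $dr/\cos\theta$ is a nonnegative, locally finite measure on $[0,\pi]\setminus\{\pi/2\}$.

This measure is finite. Indeed, choose $\theta_0<\pi/2$ with $F(\theta_0)>0$. For $\theta_0\le\theta<\theta'\le\pi/2$, the monotonicity of $r$ and $R$ gives
$$F(\theta')-F(\theta)\ge|M|\,R(\theta_0)\,r(\theta_0)^{i-1}\big(r(\theta')-r(\theta)\big).$$
So $dr/\cos\theta$ is at most a constant times $\bar\mu$ on $(\theta_0,\pi/2)$. The same argument works to the right of $\pi/2$.

By condition 3, there is $\ell\ge0$ for which the second identity in (11) holds with $\bar\mu,F,r,\ell$ in place of $\bar\sigma,F_\sigma,r_K,\ell_K$. The measure $s=dr/\cos\theta+\ell\,\delta_{\pi/2}$ satisfies $\int\cos\theta\,ds=r(\pi)=0$.

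The planar Minkowski theorem, applied to $s$ plus its mirror image, yields a profile. Its $M$-body $K$ has $r_K=r$ and $\ell_K=\ell$. By (11), $S(K)=\mu$.

**Step 3: arbitrary solutions.** For any convex body $K$ put
$$H(a,b)=\frac1{(n-1)|M|}\int h_K\big(|a|\xi,\ b\,h_M(\xi)\big)\,S_M(d\xi).$$
This function is sublinear on $\{a\ge0\}$. Jensen's inequality gives $H(a,b)\ge h_K(0,b)=H(0,b)$. So $H$ is nondecreasing in $a\ge0$, and hence sublinear on $\mathbb R^2$.

Define $K^*$ by $h_{K^*}(x,t)=H(h_M(x),t)$. It is an $M$-body or a subset of the axis, and
$$\int h_{K^*}\,d\rho_\theta=H(\sin\theta,\cos\theta)=\int h_K\,d\rho_\theta .$$
Thus $\nu[K^*]=\nu[K]$ for every $M$-zonal $\nu$.

The map $K\mapsto K^*$ is continuous, monotone and Minkowski additive, and it fixes $M$-bodies. If $K$ has interior points, then so does $K^*$, and $v(K^*)>0$. Taking $\nu=S(K^*)$ and using (3), we get
$$v(K^*)=V(K,K^*[i],\mathcal C)\ge v(K)^{\frac1{i+1}}v(K^*)^{\frac i{i+1}} .$$
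Hence $v(K^*)\ge v(K)$. By continuity this holds for every $K$.

Now let $\mu=S(K)$, and suppose that $\mu$ spans. By Lemma 5, $K$ is extremal. Since $\mu[K^*]=\mu[K]$ and $v(K^*)\ge v(K)>0$, the body $K^*$ is an extremal $M$-body. By Lemma 5 again, $S(K^*)=\mu$, and Step 1 gives conditions 1–3.

Suppose instead that $\mu$ is concentrated on $(y,t)^\perp$ with $(y,t)\ne0$. Since $\int u\,d\rho_\theta=e_n\cos\theta$ and $\bar\mu$ is not concentrated at $\pi/2$, we have $t=0$. Since $S_M$ spans $\mathbb R^{n-1}$, the measure $\bar\mu$ is then concentrated on $\{0,\pi\}$. By Proposition 7, every $C_j$ is horizontal. So $F$ and $R$ are positive constants on $[0,\pi)$ and every $\ell_{C_j}$ vanishes. Conditions 1–3 again hold. ∎

## 6. Proof of Theorem 3

Let $\mu=f\,du$. We show that $\mu^\circ=\mu$. The proof combines a coupling of Strassen type [21], in the spirit of the sweeping of Rochet and Choné [18], with the Hessian comparison used for convex envelopes by Alvarez, Lasry and Lions [1].

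Let $x\ne0$, $u=x/|x|$, and let $A$ be positive semidefinite with $Ax=0$. Put
$$G(x,A)=\frac{|x|^i}{f(u)}\,\mathsf D\big(A[i],D^2h_{C_1}(u),\dots,D^2h_{C_k}(u)\big),$$
where $\mathsf D$ is the mixed discriminant on $u^\perp$, and put $G(0,A)=0$. The function $G$ is continuous, nondecreasing in $A$, and homogeneous of degree $i$ in each variable.

**Step 1: a convex cone.** Let $W$ be a subspace with $\dim W\ge2$. For $Q$ positive definite on $W^\perp$, extend $Q^{-1}$ by zero on $W$. We claim that the cone
$$\Omega_W=\{(x,Q):x\in W,\ G(x,Q^{-1})\le1\}$$
is closed under addition.

Take $(x_0,Q_0),(x_1,Q_1)\in\Omega_W$. By enlarging the $Q_j$ slightly and using continuity, we may assume that $x_0,x_1$ are linearly independent. Parametrize the arc between their directions by arc length:
$$u(\theta)=c_0(\theta)x_0+c_1(\theta)x_1,\qquad c_j\ge0,\quad c_j''+c_j=0 .$$
Put $Q(\theta)=c_0Q_0+c_1Q_1$ and $\Gamma(\theta)=G(u(\theta),Q(\theta)^{-1})$. By homogeneity, it suffices to show that $\Gamma$ attains its maximum at an endpoint.

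Choose a basis $(z_j)$ of $W^\perp$ that is orthogonal for both $Q_0$ and $Q_1$. Then
$$Q(\theta)^{-1}=\sum_j\frac{z_jz_j^T}{l_j(\theta)},\qquad l_j=\langle Q(\theta)z_j,z_j\rangle>0,\qquad l_j''+l_j=0 .$$
Expand the mixed discriminant. Terms with a repeated $z_j$ vanish. The term indexed by a set $J$ of $i$ distinct indices is a constant times the mixed discriminant of the reference Hessians on $E_J\cap u^\perp$, where $E_J=\{z_j:j\in J\}^\perp\supset W$. That discriminant is $q_{E_J}(u)$. Hence
$$\Gamma=\sum_{|J|=i}c_J\Gamma_J,\qquad \Gamma_J=\frac{a_{E_J}^{\,i}}{\prod_{j\in J}l_j},$$
with constants $c_J>0$.

Fix $J$, and write $a=a_{E_J}$, $\alpha=a'/a$, $d_j=l_j'/l_j-\alpha$ and $d=\sum_{j\in J}d_j$. Logarithmic differentiation gives
$$\frac{\Gamma_J''+2\beta\Gamma_J'}{\Gamma_J}=i\,\frac{a''+a}a+d^2+\sum_{j\in J}d_j^2+2(\alpha-\beta)d .$$
Since $\sum d_j^2\ge d^2/i$, minimizing over $d$ shows that the right side is at least
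$$i\Big(\frac{a''+a}a-\frac{(\alpha-\beta)^2}{i+1}\Big)\ge0 .$$
So $\Gamma''+2\beta\Gamma'\ge0$. Then $e^{2\int\beta}\,\Gamma'$ is nondecreasing, and the claim follows.

**Step 2: a coupling.** Let $K$ be extremal, with $0$ in its relative interior. Put $h=h_K$ and $\sigma=S(K)$. By Lemma 5,
$$\sigma\preceq\mu,\qquad\int h\,d\sigma=\int h\,d\mu. \tag{12}$$
Also $h>0$ outside a proper subspace, hence $\mu$-almost everywhere.

Consider the weakly compact convex set of measures $\pi(dx,dy)$ on $\mathbb S^{n-1}\times\mathbb S^{n-1}$ with second marginal $\mu$. One of them satisfies
$$\int_{\omega\times\mathbb S^{n-1}}y\,d\pi=\int_\omega x\,d\sigma\qquad\text{for all Borel }\omega .$$
Otherwise the Hahn–Banach theorem gives a continuous map $p:\mathbb S^{n-1}\to\mathbb R^n$ such that, with $P=\operatorname{conv}p(\mathbb S^{n-1})$,
$$\int h_P\,d\sigma\ge\int\langle p(x),x\rangle\,d\sigma>\sup_\pi\int\langle p(x),y\rangle\,d\pi=\int h_P\,d\mu .$$
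This contradicts (12).

Disintegrate this measure as $\pi=\eta(dx)\,\tilde\pi_x(dy)$ with probability measures $\tilde\pi_x$, and put $b(x)=\int y\,d\tilde\pi_x$. Then $\sigma=|b|\eta$, and $b(x)=|b(x)|x$ for $\eta$-almost every $x$.

Jensen's inequality gives $\int h\,d\tilde\pi_x\ge h(b(x))$. By (12), equality holds $\eta$-almost everywhere. The left side is positive almost everywhere, so $b\ne0$ almost everywhere. The measures $\pi_x=\tilde\pi_x/|b(x)|$ therefore satisfy
$$\int\pi_x\,\sigma(dx)=\mu,\qquad\int y\,d\pi_x=x,\qquad\int h\,d\pi_x=h(x), \tag{13}$$
the last two for $\sigma$-almost every $x$.

By Alexandrov's theorem, there is a Borel cone $\mathcal R\subset\mathbb R^n\setminus\{0\}$ of full measure on which $h$ has a second-order expansion, with Hessian $A(y)$. Put $\mathcal R_p=\{y\in\mathcal R:\nabla h(y)=p\}$.

If $p\in K$ has outer normal $x$, then $h-\langle p,\cdot\rangle$ is nonnegative and has $\pi_x$-integral zero by (13). Since $\mu$ is absolutely continuous, we conclude:
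$$\text{for $\sigma$-almost every $x$, and $p\in K$ with normal $x$, $\pi_x$ is concentrated on }\mathcal R_p. \tag{14}$$

We shall also use the following fact. The mean of an integrable random vector lies in the convex hull of any set on which the vector is concentrated. Thus a vector-valued integral against $\pi_x$ is a finite positive combination of values of the integrand on $\mathcal R_p$.

**Step 3: $\sigma$ is absolutely continuous.** For $x$ as in (13) and (14), write $x=\sum_ly_l$ as a finite sum with $y_l\in\mathcal R_p$. Sublinearity gives
$$0\le h(x+z)-\langle p,x+z\rangle\le h(y_1+z)-\langle p,y_1+z\rangle=O(|z|^2).$$
By convexity, every subgradient of $h$ at a point within distance $r$ of $x$ lies within $O(r)$ of $p$.

Put $\widehat K=K+B+\sum C_j$. Since the $h_{C_j}$ are $C^2$, the boundary points of $\widehat K$ with a normal within distance $r$ of $x$ lie in a ball of radius $O(r)$. Their area is therefore $O(r^{n-1})$.

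By multilinearity, $\sigma$ is at most the surface area measure of $\widehat K$. So $\sigma$ has finite upper density at $\sigma$-almost every point, and hence $\sigma=g\,du$.

The absolutely continuous part of a surface area measure has as its density the determinant, on $u^\perp$, of the Alexandrov Hessian of the support function. Polarizing this standard formula gives
$$g(u)=f(u)\,G(u,A(u))\qquad\text{almost everywhere}. \tag{15}$$

**Step 4: a test function.** For $A\ge0$ and $t>0$ put $A^{(t)}=A(\mathrm{Id}+tA)^{-1}$. Then
$$\langle A^{(t)}z,z\rangle=\min_{z'}\Big(\langle A(z-z'),z-z'\rangle+\frac{|z'|^2}t\Big). \tag{16}$$
For $y\in\mathcal R$ define
$$\psi(y)=\inf\{t>0:G(y,A(y)^{(t)})\le1\}.$$
This function is Borel, nonnegative and $1$-homogeneous. It is bounded on the sphere, because $A^{(t)}\le\mathrm{Id}/t$. Since $A^{(t)}$ increases to $A$ as $t\downarrow0$,
$$\psi(y)>0\iff G(y,A(y))>1. \tag{17}$$

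We claim that
$$x=\sum_ly_l,\quad x,y_l\in\mathcal R_p\qquad\Longrightarrow\qquad\psi(x)\le\sum_l\psi(y_l). \tag{18}$$
Let $W$ be the span of the $y_l$. If $\dim W=1$, then (18) follows from homogeneity and $\psi\ge0$. So assume $\dim W\ge2$, and write $A=A(x)$ and $A_l=A(y_l)$.

The function $h$ equals $\langle p,\cdot\rangle$ on the positive hull of the $y_l$. Thus the quadratic forms $A$ and $A_l$ vanish at each of these vectors. Being positive semidefinite, they annihilate $W$.

For $z=\sum z_l$, expand the inequality $h(x+\varepsilon z)\le\sum h(y_l+\varepsilon z_l)$ to second order. The terms of order zero and one cancel, leaving
$$\langle Az,z\rangle\le\sum_l\langle A_lz_l,z_l\rangle .$$
Take $t_l>\psi(y_l)$ and put $t=\sum t_l$. By (16) and the inequality $|\sum z_l'|^2/t\le\sum|z_l'|^2/t_l$,
$$\langle A^{(t)}z,z\rangle\le\sum_l\langle A_l^{(t_l)}z_l,z_l\rangle. \tag{19}$$

Fix $0<\gamma<1$, and define $Q_l$ on $W^\perp$ by $Q_l^{-1}=\gamma(A_l^{(t_l)}+\varepsilon\,\mathrm{Id})$. For small $\varepsilon>0$ we have $(y_l,Q_l)\in\Omega_W$. By Step 1, $(x,Q)\in\Omega_W$, where $Q=\sum Q_l$.

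For $z\in W^\perp$, put $z_l=Q_lQ^{-1}z$ in (19). This gives $\gamma A^{(t)}\le Q^{-1}$, so $\gamma^iG(x,A^{(t)})\le1$. Letting $\gamma\uparrow1$ gives $\psi(x)\le t$. Letting $t_l\downarrow\psi(y_l)$ proves (18).

**Step 5: conclusion.** By Step 3, $\sigma$-almost every $x$ lies in $\mathcal R$. For such $x$, with $p=\nabla h(x)$, statements (13) and (14) show that $(x,\int\psi\,d\pi_x)$ is a finite sum of vectors $(y_l,\psi(y_l))$ with $y_l\in\mathcal R_p$. By (18),
$$\psi(x)\le\int\psi\,d\pi_x .$$
Integrating against $\sigma$ and using (13) gives
$$\int\psi\,(g-f)\,du\le0 .$$

By (15) and (17), up to a null set, $\psi$ is positive where $g>f$ and zero elsewhere. Hence $g\le f$ almost everywhere. By (12), $\int h\,(f-g)\,du=0$, and $h>0$ almost everywhere. Therefore $g=f$, that is, $S(K)=\mu$. ∎
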